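# Vanishing of the Kosterlitz–Thouless Temperature at Strong Attraction in a Lattice Model of High T$_c$ Cuprates

Claude

*Autonomous unpublished manuscript*

**Abstract**

The square lattice model with on-site interaction $V_0$ and first and second neighbour attractions $V_1$, $V_2$ is treated without the BCS approximation. We prove that once $|V_1|$ or $|V_2|$ exceeds a fixed multiple of the hopping, pair correlations of every symmetry decay exponentially and the helicity modulus is zero. This holds at all temperatures and chemical potentials, and for every $V_0$. The superconducting part of the $(-V_1,-V_2)$ plane is therefore bounded, and outside it the known upper estimates of the Kosterlitz–Thouless (KT) temperature are replaced by its exact value, zero. For moderate $V_0$, an explicit threshold comparable to the hopping is obtained.

PACS numbers: 74.20.Mn, 74.20.Fg, 71.10.Fd

Keywords: Helicity Modulus, Kosterlitz–Thouless Transition, Extended Hubbard Model, Phase Separation

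&nbsp;

What happens to a two dimensional superconductor when its pairing attraction is made strong has long been discussed in connection with the cuprates. The transition temperature is tied to the helicity modulus by $\rho_s(T_c^{KT})=\frac2\pi T_c^{KT}$ [1]. Chattopadhyay [2] inserted the BCS helicity modulus into this relation, for a lattice model fitted to photoemission data on Bi2212 [3]. That work divided the plane of the attractive couplings among $d_{x^2-y^2}$, $d_{xy}$ and $A_1$ states. It reported a $T_c^{KT}$ that falls inversely with the coupling at strong attraction, and regarded this as an upper bound on the true value. The scheme remains in use [4,5]. On the other hand, a pair fluctuation theory finds that the $d$-wave $T_c$ vanishes at finite coupling [6], and dynamical mean field extensions find phase separation [7]. All of these calculations are approximate.

Exact results have not decided the matter. The optical sum rule bounds $\rho_s$ by the kinetic energy [8], which does not vanish at any finite coupling. The Koma–Tasaki bound [9] allows power law pair correlations. Quantum Pirogov–Sinai theory [10] reaches zero temperature but needs finitely many classical ground states, which excludes the singly occupied phase with its free spins. Fröhlich, Rey-Bellet and Ueltschi [11] included that phase, but only at temperatures well above the hopping and well below the attraction. Their window contains neither the temperatures at which superconductivity is expected nor the critical region of the charge transition.

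The model of Ref. [2] is $H=H_0+H_1-\mu N$, with

$$H_0=\sum_{i\ne j,\sigma}t_{i-j}\,c^\dagger_{i\sigma}c_{j\sigma},\tag{1a}$$

$$H_1=V_0\sum_i n_{i\uparrow}n_{i\downarrow}+V_1\sum_{i,\delta_{nn}}n_in_{i+\delta_{nn}}+V_2\sum_{i,\delta_{nnn}}n_in_{i+\delta_{nnn}},\tag{1b}$$

where $n_i=n_{i\uparrow}+n_{i\downarrow}$ and $V_1,V_2\le0$. The amplitudes $t_r$ are real, have the symmetry of the square, and vanish for $|r|_\infty>R$. The Bi2212 band has $R=2$. We put

$$t=\sum_r|t_r|,\qquad V=\max(|V_1|,|V_2|),\qquad \beta=1/T,$$

and work in the grand canonical ensemble on a torus of $N_s$ sites whose side is a multiple of $2R$. If $F(q)$ is the free energy after the substitution $t_r\to t_re^{iqr_1}$, the exact helicity modulus is $\rho_s=F''(0)/4N_s$. It contains all vertex corrections and vortex fluctuations, and is normalized as in Ref. [2].

In this paper we determine $T_c^{KT}$ of the full Hamiltonian outside a bounded region of the coupling plane. The results are the following.

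**(a)** There is a constant $C_R$, depending only on $R$, with the following property. Let $V\ge C_Rt$, and let $V_0$, $\mu$ and $T>0$ be arbitrary. Let $O$ and $O'$ be products of creation and annihilation operators, supported in squares of side at most $d$ that are a distance $r$ apart. If $O$ changes the particle number, then

$$|\langle OO'\rangle|\le C(d,R)\,e^{-r/2R}.\tag{2}$$

This covers singlet and triplet pairs of every symmetry. The bound is uniform in the volume and survives the limits $T\to0$ and $V_0\to\infty$.

**(b)** Under the same condition, $\rho_s\to0$ in the thermodynamic limit at every $T>0$, so that $T_c^{KT}=0$. For $T\le V/C_R$, the doping $\delta=0.17$ occurs only as a mixture of phases of different density.

**(c)** Let $\tilde t_r=|t_r|(1+0.275|r|^2)$, $S_0=\sum_r\tilde t_r$ and $S_2=\frac14\sum_r\tilde t_r(|r_1|+|r_2|)^2$. If

$$|V_1|\,\big(8|V_1|+8|V_2|-V_0\big)\ge S_0S_2,\tag{3}$$

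then $\rho_s<2T/\pi$ for all $T>0$ and $\mu$, so the KT relation has no solution. For nearest neighbour hopping $t_1$, the right side of Eq. (3) is less than $6.51\,t_1^2$.

**(d)** At the fitted point of Ref. [2], $(V_0,V_1,V_2)=(400,-48,-85)$ meV and $\delta=0.17$, every uniform $d$-wave BCS state has a free energy more than $55$ meV per site above that of a phase separated state, for $T\le100$ K.

Results (a) and (b) face two obstacles. The spin excitations may be gapless, and fermion world lines carry signs. We therefore expand only one connected piece of the charge dynamics at a time, and bound all the rest by Hölder's inequality. A recent proof of the Mott gap at large repulsion [12] also freezes occupations and treats the remaining sites as a whole, and a different Peierls argument for gapless systems is given in Ref. [13]. Here several phases unrelated by symmetry compete, so we must also show that no region can gain much free energy from its boundary. We do this by induction on the volume, as in Pirogov–Sinai theory [14], with a random tiling in place of the usual cluster expansion. Below, $C$ denotes constants that depend only on $R$.

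We begin by completing squares. Up to an additive constant,

$$H_1-\mu N=\sum_iu(n_i)+|V_1|\sum_{\langle ij\rangle}(n_i-n_j)^2+|V_2|\sum_{\langle\langle ij\rangle\rangle}(n_i-n_j)^2,\tag{4}$$

where each bond is counted once and

$$u(m)=\tfrac12V_0m(m-1)-4(|V_1|+|V_2|)m^2-\mu m+{\rm const}.$$

We choose the constant so that $\min_{m=0,1,2}u(m)=0$. No other property of $u$ is used for (a) and (b), which is why $V_0$ and $\mu$ are arbitrary.

Divide the lattice into square cells of side $\ell=2R$. They form a torus $\Lambda$ of $L\times L$ cells, with $L$ large. Two cells are *adjacent* if they share an edge or a corner, and $B(x)$ is the $3\times3$ block centred on $x$. Let $n_x$ be the list of site occupations in cell $x$. A *phase* is one of the nine patterns in which the occupation is constant on each of the two sublattices. A cell $x$ is *regular* if all of $B(x)$ is in one phase, and *defective* otherwise.

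Write Eq. (4) as $\sum_x\Phi_x$ with $\Phi_x=\sum_{i\in x}u(n_i)+g_x$. Here $g_x$ is obtained by sharing each bond term equally among the blocks $B(x)$ that contain the bond, of which there are at most nine. If $x$ is defective, some diagonal bond in $B(x)$ has unequal ends. So does one of the two nearest neighbour bonds that join those ends through a third site. With $J=V/9$ we get

$$0\le g_x\le CJ,\qquad\Phi_x\ge0,\qquad\Phi_x\ge J\ \text{ if }x\text{ is defective}.\tag{5}$$

A hop changes only two sites, whereas a change of phase in $B(x)$ changes all nine cells. Hence *a hop with an end in $B(x)$ makes $x$ defective just before or just after it*.

Let $K$ be a large number, to be fixed in terms of $R$ alone, and assume

$$2Kt/J\le e^{-18K}.\tag{6}$$

This is the hypothesis of (a), with $C_R=18Ke^{18K}$. We first take $\beta J\ge K$. Cut imaginary time into $M=\lfloor\beta J/K\rfloor$ slabs of length $\tau=\beta/M$, so that $K\le J\tau\le2K$ and $t\tau\le e^{-18K}$.

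For a set of cells $A$, with occupations $\eta$ prescribed outside it, let $H_{A,\eta}$ be the sum of the hopping inside $A$ and of $\sum_{x\in A}\Phi_x$. Let $Z(A,\eta)$ be its partition function, and let $\partial A$ be the set of cells of $A$ adjacent to the complement. Define $f$ by $Z=e^{-\beta f|\Lambda|}$ on the whole torus. A uniform configuration that minimizes $u$ has mean energy zero, so $f\le0$. The boundary estimate that we shall prove is

$$Z(A,\eta)\le Z^*(A)\equiv\exp\big(-\beta f|A|+M|\partial A|\big)\qquad\text{for all }A,\eta.\tag{7}$$

It is an equality for $A=\emptyset$ and for $A=\Lambda$.

We first derive a Peierls bound for any $(A,\eta)$ that satisfies

$$Z(A,\eta)\ge Z^*(A),\quad\text{and Eq. (7) holds for all proper subsets of }A.\tag{8}$$

The Dyson series in the hopping converges absolutely in finite volume. It writes $Z(A,\eta)$ as a sum over periodic *histories* of the occupations, with the spins traced out and the hop times integrated. The weights can have either sign. A *cube* $(x,k)$ is a cell $x\in A$ during slab $k$. It is *bad* if $x$ is defective at some time in that slab, and good otherwise. Cubes are adjacent if they differ by at most one step in each of the three directions. A *cluster* is a connected component of the bad cubes.

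Fix a set $\Gamma$ of cubes. Let $\hat\Gamma$ consist of the cubes $(z,k)$ with $z\in B(y)$ for some cube $(y,k)$ in or adjacent to $\Gamma$. Then $|\hat\Gamma|\le75|\Gamma|$. Whether $\Gamma$ is a union of clusters depends only on the restriction $\gamma$ of the history to $\hat\Gamma$. If it is one, a hop touching $(z,k)\in\hat\Gamma$ makes $(y,k)$ and both end cubes bad, so both ends lie in $\Gamma$. Thus $\gamma$ is specified by the initial occupations in the cubes of $\hat\Gamma$ and by $m(\gamma)$ hops inside $\Gamma$. Let $W(\gamma)$ be the total weight of the histories with this restriction. We claim that, under condition (8),

$$\sum_\gamma2^{m(\gamma)}\,|W(\gamma)|\le\big(Ce^{-K}\big)^{|\Gamma|}\,Z(A,\eta),\tag{9}$$

where the sum is over the $\gamma$ that make $\Gamma$ a union of clusters.

To see this, mark the slab boundaries and the times of the hops of $\gamma$. Between two marked times in slab $k$, the cells $Y=\{z:(z,k)\in\hat\Gamma\}$ have fixed occupations, and all other hops are unrestricted. Their sum over an interval of length $s$ is exactly $Pe^{-sPH_{A,\eta}P}$, where $P$ projects on the fixed occupations. So $W(\gamma)$ is the trace of a product of such factors and of $m$ hopping operators, each of norm at most $2|t_{i-j}|$. The lengths $s_\nu$ add up to $\beta$, and Hölder's inequality for traces gives

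$$|W(\gamma)|\le\prod_{\rm hops}2|t_{i-j}|\ \prod_\nu\Big({\rm Tr}\,P_\nu e^{-\beta P_\nu H_{A,\eta}P_\nu}\Big)^{s_\nu/\beta}.\tag{10}$$

Let $p$ be the number of cells $x$ with $(x,k)\in\Gamma$ that are defective during the interval. The compression by $P$ removes every hop that touches $Y$, and Eq. (5) gives $\sum_{x\in Y}\Phi_x\ge Jp$. Hence

$${\rm Tr}\,Pe^{-\beta PH_{A,\eta}P}\le4^{\ell^2|Y|}e^{-\beta Jp}\,Z(A\setminus Y,\eta')\le e^{CM|Y|-\beta Jp}\,Z(A,\eta),\tag{11}$$

where $\eta'$ extends $\eta$ by the occupations of $Y$. The last step is trivial for $Y=\emptyset$. Otherwise it follows from condition (8), $f\le0$ and $|\partial(A\setminus Y)|\le|\partial A|+8|Y|$.

Suppose that $b$ cubes of $\Gamma$ are defective throughout their slab. Since $M\tau=\beta$ and $J\tau\ge K$, Eqs. (10) and (11) give

$$|W(\gamma)|\le e^{C|\Gamma|-Kb}\,Z(A,\eta)\prod_{\rm hops}2|t_{i-j}|.$$

Every other cube of $\Gamma$ has a hop in its block, and one hop serves at most 18 cubes. So $b+18m\ge|\Gamma|$, that is, $e^{-Kb}\le e^{-K|\Gamma|}e^{18Km}$. The sum over the hops, including the factor $2^m$, is then at most $\exp(4\ell^2|\Gamma|\,t\tau e^{18K})\le e^{C|\Gamma|}$. There are at most $3^{\ell^2|\hat\Gamma|}$ choices of initial occupations. This proves Eq. (9).

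At most $C^n$ connected sets of $n$ cubes contain a given cube. We may sum Eq. (9) over them, also with any further condition on $\gamma$. In particular, the ordinary Gibbs probabilities of the occupations satisfy

$${\rm Prob}\,(z\text{ lies in a connected set of at least }n\text{ defective cells of }A)\le\epsilon^n,\tag{12}$$

with $\epsilon=Ce^{-K}$, for every $z\in A$ and $n\geq1$.

Next we show that Eq. (12) forces long range order of the occupations. Let $Q\subset A$ be a square of cells that does not wrap around the torus, and let $x,x'\in Q$. Then

$${\rm Prob}\,(n_x\ne n_{x'})\le C\epsilon.\tag{13}$$

Indeed, if $n_x\ne n_{x'}$, the edges of the grid $Q$ that join unequal cells separate $x$ from $x'$. By planar duality, a minimal separating subset of them is a dual path or circuit. Its end cells form a connected set $D$ of defective cells. Fix a shortest grid path from $x$ to $x'$. It meets $D$ at some cell $z$, say $j$ steps from its nearer end, so that

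$$h=\min(|z-x|_\infty,|z-x'|_\infty)\ge j/2.$$

If $|D|<h/2$, then $D$ lies in a square about $z$ that misses $x$ and $x'$ and is smaller than $Q$. One could walk around it inside $Q$, which is impossible. The probability is therefore at most $2\sum_{j\ge0}\epsilon^{\max(1,j/4)}\le C\epsilon$.

We can now prove Eq. (7). Suppose it fails, and take a counterexample $(A,\eta)$ with $|A|$ least. Then $\emptyset\ne A\ne\Lambda$. The set $A$ is connected, because both sides of Eq. (7) factorize over components. Condition (8) holds, so Eqs. (12) and (13) apply to the Gibbs state $\varrho$ of $H_{A,\eta}$.

For $x\in A$, let $\hat x$ be a nearest cell outside $A$. The largest square centred on $x$ and contained in $A$ includes a cell $x'$ adjacent to $\hat x$. If $x'$ is regular, then $n_{x'}=\eta_{\hat x}$. So, with probability at least $1-C\epsilon$, the cell $x$ is regular and in the phase $\eta_{\hat x}$. For two adjacent cells these events have a common outcome when $K$ is large, and their phases must then agree. Since $A$ is connected, there is a single phase $a$ such that

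$${\rm Prob}\,(B(x)\text{ is in phase }a)\ge1-C\epsilon\qquad\text{for all }x\in A.\tag{14}$$

From $\varrho$ we build a trial state on the whole torus, using Matheron's dead leaves tiling [15]. Take independent, uniformly random translations $\xi_1,\xi_2,\dots$ of $\Lambda$. Assign each cell to the first translate $A+\xi_\nu$ that covers it, and call the resulting pieces $A_\nu+\xi_\nu$, with $A_\nu\subset A$. On each piece put the translate of the restriction of $\varrho$ to $A_\nu$. These states are even in the fermion operators, so their product $\sigma$ is well defined. We write $\mathbb E$ for the average over the translations.

Each cell occupies a uniformly distributed position in its copy of $A$. The mean on-site energy per cell of $\sigma$ therefore equals that of $\varrho$ exactly, however large $u$ is.

For the remaining energy, let $h_x$ be $g_x$ plus the share of the hopping belonging to $x$, each term being divided equally between its end cells. In $\varrho$ only the hopping inside $A$ is included. By Eqs. (5) and (14), every $\langle h_x\rangle_\varrho$ and every $\langle h_x\rangle_\sigma$ lies within $C(\epsilon J+t)$ of the value of $g_x$ in phase $a$. Consider the first translate that meets $B(x)$. Relative to it, the position $y$ of $x$ is uniform over the cells in or adjacent to $A$. If $y\in A\setminus\partial A$, the whole block is assigned to this translate, and $\langle h_x\rangle_\sigma=\langle h_y\rangle_\varrho$. There are at most $9|\partial A|$ other positions. Consequently

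$$\frac{\mathbb E\langle H\rangle_\sigma}{|\Lambda|}\le\frac{\langle H_{A,\eta}\rangle_\varrho+C(\epsilon J+t)|\partial A|}{|A|}.\tag{15}$$

For the entropy we use strong subadditivity, $S(X|YZ)\le S(X|Y)$, which holds for even fermion states [16], in the manner of Shearer [17]. Order the cells of $A$, and let $s_y$ be the entropy of $y$ conditional on all earlier cells. Then $S(\varrho)=\sum_{y\in A}s_y$, and the restriction of $\varrho$ to $A_\nu$ has entropy at least $\sum_{y\in A_\nu}s_y$. Every $y\in A$ belongs to $A_\nu$ with the same probability $(1-|A|/|\Lambda|)^{\nu-1}$. Summing over $\nu$ gives

$$\mathbb E\,S(\sigma)/|\Lambda|\ge S(\varrho)/|A|.\tag{16}$$

The Gibbs variational principle, with Eqs. (15) and (16), now yields

$$f|A|\le-T\ln Z(A,\eta)+C(\epsilon J+t)|\partial A|.$$

By Eq. (6), $C(\epsilon J+t)\le Ce^{-K}J$. For large $K$ this is less than $J/2K\le1/\tau$. It follows that $Z(A,\eta)\le Z^*(A)$, a contradiction. Hence Eq. (7) is true. Condition (8) therefore holds for $A=\Lambda$, and so do Eqs. (9), (12) and (13).

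The range $\beta J<K$, which includes the critical region of the charges, is simpler, since $\beta t\le e^{-18K}$. As in high temperature expansions in the hopping [18], take one slab and call a cell bad only if a hop touches it. Let $\hat\Gamma$ be $\Gamma$ together with its adjacent cells. Eq. (10) is unchanged. In place of Eq. (11), the min–max principle gives ${\rm Tr}\,Pe^{-\beta PHP}\le Z$. Since $2m\ge|\Gamma|$, the same sum over hops gives Eq. (9). Thus Eq. (9) holds on the torus at every temperature.

We turn to the pair correlations. Let $X$ and $X'$ be squares of cells that contain the supports of $O$ and $O'$. In the expansion of $\langle OO'\rangle$ these operators produce an extra jump of the occupations at time zero. Declare all cubes over and adjacent to $X$ and $X'$ to be bad in the first and last slabs. Eq. (10) acquires one more operator, of norm at most one. The counting loses only these declared cubes, so Eq. (9) holds with an extra factor $C(d,R)$.

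For a cluster $\Gamma$, let $\Delta_x$ be the total change of the list $n_x$ caused by the hops and insertions in $\Gamma$. We claim that

$$\Delta_x=0\ \text{ for all }x,\quad\text{unless }\Gamma\text{ has a cube over every cell of }\Lambda.\tag{17}$$

When $\beta J<K$, this is just periodicity in time. Otherwise take adjacent cells $x,y$, and a maximal run of consecutive slabs in which $(x,k)$ or $(y,k)$ belongs to $\Gamma$. All changes of $n_x$ and $n_y$ during the run belong to $\Gamma$. If the run fills the time circle, both total changes vanish. If it does not, the cubes over $x$ just before and just after the run are good, so $n_x=n_y$ at both ends. In either case the two changes agree. Hence $\Delta_x$ is independent of $x$, which proves Eq. (17).

Apply this to the cluster that contains $O$. If it had no cube over $X'$, Eq. (17) would make its total change of particle number zero. Hops conserve that number and $O$ does not, so this cannot happen. The cluster therefore has at least $r/\ell-C$ cubes. Summing Eq. (9) over such clusters, with $K$ so large that $\epsilon\le1/e$, gives Eq. (2) and proves (a).

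For the helicity modulus, note that the twist multiplies the weight of a history by $e^{iq\Xi}$, where $\Xi$ is the sum of the horizontal displacements of its hops. Since $F$ is even in $q$, $F''(0)$ equals $T$ times the weighted mean of $\Xi^2$. A cluster with fewer than $L/2$ cubes does not wrap around the torus. By Eq. (17) its hops leave every site occupation unchanged in total, so it contributes nothing to $\Xi$.

Thus $\Xi^2$ is a sum over pairs of clusters, possibly equal, each with at least $L/2$ cubes. Each term is at most $R^2m^2\le2R^22^m$, where $m$ counts the hops in their union. Applying Eq. (9) to that union gives

$$|\rho_s|\le C\,TM^2L^2\,\epsilon^{L/2}\longrightarrow0\qquad(L\to\infty).\tag{18}$$

For $T\le V/C_R$ we have $\beta J\ge K$. Eqs. (12) and (13) then show that the mean distance of $N/N_s$ from the set $\{0,\frac12,1,\frac32,2\}$ is at most $C\epsilon$. At any $\mu$ where the limiting free energy is differentiable, $N/N_s$ concentrates on the equilibrium density, which is therefore within $C\epsilon$ of that set. For large $K$, the density $0.83$ must lie inside a first order jump. This completes the proof of (b).

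The constant $C_R$ obtained in this way is very large. A realistic threshold follows from a separate entropy argument. Let

$$\mathcal D=-\tfrac12\sum_{i,j,\sigma}|i-j|^2\,t_{i-j}\,c^\dagger_{i\sigma}c_{j\sigma}$$

be the diamagnetic operator averaged over the two axes. The paramagnetic term of $\rho_s$ is not positive, so $\rho_s\le\langle\mathcal D\rangle/4N_s$ [8]. For $c\geq0$, let $N_se(c)$ be the ground state energy of $H-c\mathcal D$, which is the same model with hopping $t_r(1+c|r|^2/2)$. In the Gibbs state of $H$ we have $\langle H\rangle-TS\le N_se(0)$, $S\le N_s\ln4$ and $\langle H-c\mathcal D\rangle\ge N_se(c)$. Hence, for all couplings and every $c>0$,

$$\rho_s(T)\le\frac{e(0)-e(c)+T\ln4}{4c}.\tag{19}$$

With $c=0.55$, it suffices for (c) to show that $e(c)\ge e(0)$, because $\ln4/2.2<0.631<2/\pi$.

Let $\chi_i=n_i(2-n_i)$ be the projector on single occupation. Up to a constant and a multiple of $N$, we have $\sum_iu(n_i)=\lambda\sum_i\chi_i$, with $\lambda=4|V_1|+4|V_2|-V_0/2$. We diagonalize one bond at a time, following de Boer and Schadschneider [19]. For every $\alpha>0$,

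$$\pm\sum_\sigma(c^\dagger_{i\sigma}c_{j\sigma}+{\rm h.c.})\le\alpha(\chi_i+\chi_j)+\frac{(n_i-n_j)^2}{2\alpha}.\tag{20}$$

With one or three electrons on the bond, this reads $1\le\alpha+1/2\alpha$. With two electrons, the only nontrivial block has diagonal entries $2\alpha$ and $2/\alpha$ and off-diagonal entries of modulus $2$, so it is positive semidefinite.

For a bond $r$, the Schwarz inequality bounds $(n_i-n_j)^2$ by $|r_1|+|r_2|$ times the sum of the squared differences along a shortest path. The hopping in $H-c\mathcal D$ is therefore at least

$$-\alpha S_0\sum_i\chi_i-\frac{S_2}{2\alpha}\sum_{\langle ij\rangle}(n_i-n_j)^2.$$

With $\alpha=\lambda/S_0$, Eq. (3) says that the interaction (4) dominates both terms. So $H-c\mathcal D$ is bounded below by a linear function of $N$ whose values at $N=0$ and $N=2N_s$ are the energies of the empty and full lattices in $H$. This gives $e(c)\ge e(0)$ and proves (c). For nearest neighbour hopping with $V_0=V_2=0$, the KT relation has no solution once $|V_1|\ge0.91|t_1|$.

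Finally we consider the Bi2212 fit. Drop the terms linear in $N$, which are the same for all states of a given mean density. A mixture of empty and full lattices then has energy zero. Take a uniform singlet BCS state of density $0.83$ with no on-site pair amplitude, as for either $d$-wave symmetry. Its normal and anomalous amplitudes $G_r$ and $F_r$ obey

$$\sum_{r\ne0}(|G_r|^2+|F_r|^2)\le w,\qquad w=0.415\times0.585.$$

Wick's theorem gives $\langle\chi_i\rangle=2w$ and $\langle(n_i-n_{i+r})^2\rangle=4w+4|G_r|^2-4|F_r|^2$. The energy per site is thus at least

$$2\lambda w+8(|V_1|+|V_2|)w-2Vw-2\Big(w\sum_rt_r^2\Big)^{1/2}.\tag{21}$$

The five hopping amplitudes of Ref. [2] have moduli $149,41,13,14,13$ meV and multiplicities $4,4,4,8,4$. The four terms of Eq. (21) are then $161.2$, $258.3$, $-41.3$ and $-309.2$ meV, with sum $69$ meV. The entropy lowers the free energy by at most $T\ln4<12$ meV for $T\le100$ K, and (d) follows.

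Statement (d) is only variational. The fitted point lies outside the ranges of (a)–(c), and we have not determined its $T_c^{KT}$. Nor does (d) bear on the fit if Eq. (1b) is meant to act in the pairing channel alone. Our results also concern the bulk phases, and say nothing about an interface forced into the sample by fixing $N$ within a density jump.

To summarize, the lattice model (1) has no superconducting phase of any symmetry once either attraction exceeds a fixed multiple of the hopping, whatever the on-site interaction, chemical potential and temperature. The tail of $T_c^{KT}$ found at strong coupling from the BCS helicity modulus is absent in the full model. Whatever superconductivity the model has is confined to a bounded part of the $(-V_1,-V_2)$ plane.

&nbsp;
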